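\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\sE{{\mathscr E}}
\def\sH{{\mathscr H}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\sV{{\mathscr V}}
\def\sW{{\mathscr W}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\val{\operatorname{val}}
\def\res{\operatorname{res}}
\def\Sp{\operatorname{Sp}}
\def\Gr{\operatorname{Gr}}
\def\LG{\operatorname{LG}}
\def\EHT{\operatorname{EHT}}
\def\II{\operatorname{II}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
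\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Comparison and smoothing of limit linear series]{Comparison and
smoothing of limit linear series in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly where the forgetful morphism from type II linked linear
series to Eisenbud-Harris-Teixidor limit linear series is an isomorphism, in
every rank, on every curve of compact type, and without assuming
refinedness. The morphism is always surjective, and off this locus all of its
fibers have positive dimension. For rank $2$ and special determinant, we prove
that a limit linear series at which the moduli stack has the expected
dimension is smoothable if and only if certain residues at the nodes vanish.
An example in genus $5$ shows that in higher rank, chain adaptability
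guarantees neither the isomorphism nor the smoothing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many existence results in higher-rank Brill-Noether theory are proved by
degeneration, using the extension by Teixidor i Bigas \cite{te} of the limit
linear series of Eisenbud and Harris \cite{eh}. The objects of study are
$\fg^k_{r,d}$s, that is, bundles of rank $r$ and degree $d$ with a
$k$-dimensional space of sections. One exhibits a family of limit linear
series of the expected dimension on a reducible curve, and then appeals to a
smoothing theorem. The last step is delicate for bundles of rank $2$ with a
fixed special determinant $\sL$. By the work of Bertram and Feinberg
\cite{bf}, Mukai \cite{muk} and Osserman \cite{os13}, the expected dimension
in genus $g$ is then
$$\rho_{\sL}:=3g-3-k(k-d+2g-2)+\binom k2,$$
and the usual dimension count for limit linear series misses the term
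$\binom k2$.

To recover this term, Osserman \cite{os14} introduced type II linked linear
series, which record a space of sections in every multidegree. They come with
a forgetful morphism
$$\Phi:\cG^{k,\II}_{r,d,d_\bullet}(X,\theta_\bullet)\to
\cG^{k,\EHT}_{r,d,d_\bullet}(X)$$
to the stack of Eisenbud-Harris-Teixidor (EHT) limit linear series. His
comparison theorem \cite[Theorem 4.3.4]{os14} says that $\Phi$ is an
isomorphism over the ``constrained'' locus, and his main result
\cite[Corollary 5.2.7]{os14} asserts the same over the ``chain-adaptable''
locus, an open set of refined series on a chain of curves. This is the basis
of the smoothing theorem for special determinants of Osserman and Teixidor i
Bigas \cite{ot2}, which followed their treatment of two-component curves in
\cite{ot1}. In rank $1$, the fibers of $\Phi$ for two components were studied
in \cite{os06}. For three components, Mu\~noz \cite{mun} proved that every
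refined series of rank $1$ lifts, and that the lift is unique precisely in the
chain-adaptable case.

Our first objective is to settle the comparison problem in general. We show
that $\Phi$ is surjective on every curve of compact type. We then define
``transverse'' limit linear series by a condition of linear algebra, and prove
in Theorem \ref{thm:compare} that $\Phi$ is an isomorphism over the transverse
locus, while every other fiber has positive dimension. There is no restriction
on the rank or the dual graph, and the series need not be refined.

For refined series of rank $1$ on a chain, transversality is the same as chain
adaptability. In higher rank it is strictly stronger, so
\cite[Corollary 5.2.7]{os14} does not hold as stated. The corrected statement
is Corollary \ref{cor:chains}. The theorem on constrained series is
unaffected.

Our second objective is the smoothing theorem for which the comparison was
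designed. One would like every limit linear series with special determinant to
be smoothable as soon as the moduli stack has dimension $\rho_{\sL}$ there.
This is false, and we identify the only obstruction. The wedge product of two
sections on a component is a rational differential, and we call a series
``residue-free'' if these differentials have no residues at the nodes. Theorem
\ref{thm:smoothing} says that smoothable series are residue-free, that the
residue-free locus has dimension at least $\rho_{\sL}$ everywhere, and that
its points are smoothable wherever equality holds. Again the dual graph is any
tree, and neither refinedness nor adaptability is needed. We assume that
$\sL=\omega(-Z)$ with $Z$ avoiding the nodes, which includes the canonical
case.

The paper is arranged as follows. In \S \ref{sec:prelim} we express both kinds
of series in coordinates. The comparison theorem is proved in
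\S \ref{sec:compare}. We construct lifts from configurations of lattices, a
viewpoint on linked Grassmannians developed by He and Zhang \cite{hz}, and we
control scheme structures with the flatness theorem of Helm and Osserman
\cite{ho}. The smoothing theorem is proved in \S \ref{sec:special}. Residue
conditions on limits of differentials are well known; see for instance
\cite{ran} and \cite{bcggm}. The symplectic form in our dimension count is the
one used by Mukai \cite{muk}, following Mumford \cite{mum}. The new step is
to smooth an arbitrary residue-free series after allowing poles. Finally, in
\S \ref{sec:example} we give a family of chain-adaptable series of the
expected dimension, none of which is transverse or smoothable.

\subsection*{Notational conventions}
We work over an algebraically closed field $F$ of any characteristic. Points
are $F$-valued; other geometric points are covered by enlarging $F$. We write
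$e=(v,v')$ for an edge oriented from $v$ to $v'$, and $\bar e$ for its reverse.

We set $\Omega=\bigcup_n F((t^{1/n}))$, with valuation $\val$, valuation ring
$R$ and maximal ideal $\fm$. Let $H$ be a finite-dimensional $F$-vector space.
Elements of $H_R$ are called integral. The limit $\lim S$ of a subspace
$S\subseteq H_\Omega$ is the image of $S\cap H_R$ in $H$. Taking limits
preserves dimension and commutes with taking annihilators. We write $h\equiv1$
if $h$ is an automorphism of $H_R$ reducing to the identity.

\section{Preliminaries}\label{sec:prelim}

We begin by restating the definitions of \cite{os14} in a form in which all the
linking maps are coordinate projections.

\subsection{Limit and linked series in coordinates}\label{sec:coords}

\begin{sit}\label{sit:basic}
Let $X$ be a curve of compact type with dual graph $\Gamma$, components $Y_v$
and nodes $P_e$. Fix $r,d,k,b,d_\bullet$ as in \cite[Situation 3.1.1]{os14},
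and a base multidegree $w_0$. As in \cite[\S 3.3]{os14}, fix the twisting
bundles $\sO_v$, sections $\theta_v$ of $\sO_v$ vanishing precisely on $Y_v$,
and a trivialization of $\bigotimes_v\sO_v$.
\end{sit}

In a smoothing with regular total space, $\sO_v$ is the restriction of
$\sO(Y_v)$. Given $\sE$ of rank $r$ and multidegree $w_0$, and a function
$w:V(\Gamma)\to\ZZ$, put $\sE_w=\sE\otimes\bigotimes_v\sO_v^{\otimes w(v)}$.
This identifies the multidegrees considered in \cite{os14} with functions $w$
modulo constants. Since $\Gamma$ is a tree, they are freely specified by the
integers
$$w(e):=w(v)-w(v'),\qquad e=(v,v').$$

On $Y_v$, away from the nodes, the bundles $\sO_u$ with $u\neq v$ are
trivialized by the $\theta_u$, and hence $\sO_v$ is trivialized too. A section
of $\sE_w$ is therefore a tuple $(s_v)_v$ of sections of the $\sE|_{Y_v}$,
regular away from the nodes, such that for each $e=(v,v')$ we have, with
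$j=w(e)$,
\begin{equation}\label{eq:glue}
\ord_{P_e}s_v\geq j,\qquad \ord_{P_e}s_{v'}\geq -j,\qquad
(x^{-j}s_v)(P_e)=(y^{j}s_{v'})(P_e).
\end{equation}
Here $x$ and $y$ are coordinates on the two branches, chosen so that
$(x,y^{-1})$ is a local generator of $\sO_v$. For $w'\leq w$, the linking map
$f_{w',w}$ keeps the entries $s_v$ with $w'(v)=w(v)$, and replaces the others
by $0$.

There are integers $n_e$, with $n_e+n_{\bar e}=-b$, such that the extremal
multidegree $w_v$ is given by $w_v(e)=n_e$ for all $e$ pointing away from $v$.
We normalize it by $w_v(v)=0$. The finite graph $\bar G_{\II}$ of \cite{os14}
consists of the $w$ with $n_e\leq w(e)\leq n_e+b$ for all $e$. We always impose
the open condition that nonzero sections of $\sE^v:=\sE_{w_v}|_{Y_v}$, viewed
as rational sections of $\sE$, have order in $[n_e,n_e+b]$ at $P_e$ for each
$e=(v,v')$. This is condition (I) of \cite[Definition 4.1.2]{os14}.

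\begin{notn}
Given $k$-dimensional subspaces $V^v\subseteq H^0(Y_v,\sE^v)$, let
$K_{e,j}\subseteq V^v\oplus V^{v'}$ be the space of pairs satisfying
\eqref{eq:glue}. Let $K_w\subseteq\bigoplus_vV^v$ be the space of tuples with
$(s_v,s_{v'})\in K_{e,w(e)}$ for all $e$.
\end{notn}

We have $K_{e,j}=V^v\oplus0$ for $j<n_e$, and
\begin{equation}\label{eq:link}
(s,s')\in K_{e,j}\quad\Longrightarrow\quad(s,0)\in K_{e,j-1}.
\end{equation}
By \cite[Lemma 4.1.6]{os14}, applied one node at a time, $z=(\sE,(V^v)_v)$ is
an \textbf{EHT limit series} exactly when $\dim K_{e,j}\geq k$ for all $e$ and
$j$.

A \textbf{lift} of $z$, meaning a point of $\Phi^{-1}(z)$, is the same as a
choice of $k$-dimensional subspaces $V_w\subseteq K_w$, one for each
multidegree, with $f_{w',w}(V_{w'})\subseteq V_w$. Indeed, for $w$ in
$\bar G_{\II}$ the minimal linking map from $w$ to $w_v$ keeps the $v$th entry,
so linkage forces $V_w\subseteq K_w$. The remaining $V_w$ are images of these,
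and may be omitted from the data, by \cite[Proposition 3.4.12]{os14} and its
proof. Conversely, $K_{w_v}$ injects into $V^v$ by \cite[Lemma 3.4.4]{os14},
so any such collection has $V_{w_v}=K_{w_v}\cong V^v$. The same description
holds over a base scheme, with subbundles in place of subspaces.

\subsection{Bases at a node}

\begin{lem}\label{lem:bases}
Let $z$ be an EHT limit series and $e=(v,v')$. There are bases $\sigma_i$ of
$V^v$ and $\sigma'_i$ of $V^{v'}$, with orders $p_i$ and $-q_i$ at $P_e$, such
that:
\begin{itemize}
\item[(i)] in each basis, the vectors of any given order have independent
leading coefficients;
\item[(ii)] $q_i\leq p_i$, and if $q_i=p_i$ then $\sigma_i$ and $\sigma'_i$ have
the same leading coefficient;
\item[(iii)] $\dim K_{e,j}=k+\#\{i:q_i<j<p_i\}$ for all $j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_j$ and $G'_j$ be the subspaces of $\sE|_{P_e}$ spanned by the leading
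coefficients of the sections of order $j$ in $V^v$ and of order $-j$ in
$V^{v'}$. Choose a basis of $G_j\cap G'_j$, extend it to bases of $G_j$ and
$G'_j$, and lift to sections. Pair up the sections coming from
$G_j\cap G'_j$. Number the others so that $p_1\leq\dots\leq p_m$ and
$q_1\leq\dots\leq q_m$. Then
\begin{align*}
\dim K_{e,j}&=\sum_{l>j}\dim G_l+\sum_{l<j}\dim G'_l+\dim(G_j\cap G'_j)\\
&=k+\#\{i\leq m:q_i<j\}-\#\{i\leq m:p_i\leq j\}.
\end{align*}
This is at least $k$ for $j=p_i$, so $q_i<p_i$ for $i\leq m$, and (iii) follows.
\end{proof}

The series is refined when $p_i=q_i$ for all $i$ at every node.

\section{The comparison morphism}\label{sec:compare}

Throughout this section, $z$ is an EHT limit series in Situation
\ref{sit:basic}. We construct lifts of $z$, and then decide when the choices in
the construction affect the result.

\subsection{Construction of lifts}\label{sec:lifts}

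\begin{defn}
A \textbf{transport} for $z$ is a collection of isomorphisms
$\gamma_e:V^v_\Omega\to V^{v'}_\Omega$, with $\gamma_{\bar e}=\gamma_e^{-1}$,
such that for all $e=(v,v')$ and $j\in\ZZ$ the limit of the graph of
$t^{-j}\gamma_e$ lies in $K_{e,j}$. A tuple $\xi\in\bigoplus_vV^v_\Omega$ is
\textbf{$w$-parallel} if $\xi_{v'}=t^{-w(e)}\gamma_e\xi_v$ for all $e$. We
write $V_w(\gamma)$ for the limit of the space of $w$-parallel tuples.
\end{defn}

\begin{prop}\label{prop:lifts}
Transports exist, and for each transport the spaces $V_w(\gamma)$ form a lift
of $z$.
\end{prop}

\begin{proof}
Orient each edge, take the bases of Lemma \ref{lem:bases}, and put
\begin{equation}\label{eq:diagonal}
\gamma_e\sigma_i=t^{\alpha_i}\sigma'_i,
\end{equation}
where $\alpha_i=p_i$ if $p_i=q_i$, and otherwise $\alpha_i$ is any rational
number with $q_i<\alpha_i<p_i$. The line spanned by
$(\sigma_i,t^{\alpha_i-j}\sigma'_i)$ has limit spanned by $(\sigma_i,0)$,
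$(\sigma_i,\sigma'_i)$ or $(0,\sigma'_i)$, according as $j<\alpha_i$,
$j=\alpha_i$ or $j>\alpha_i$. In each case \eqref{eq:glue} holds, so we have a
transport.

For any transport, the $w$-parallel tuples form a $k$-dimensional space because
$\Gamma$ is a tree, and $V_w(\gamma)\subseteq K_w$ by definition. For
$w'\leq w$, multiplying the $v$th entry by $t^{w(v)-w'(v)}$ takes
$w'$-parallel tuples to $w$-parallel tuples, and reduces to $f_{w',w}$. This
gives the linkage.
\end{proof}

We will use two observations. First, composing $\gamma_e$ on either side with
an automorphism $h\equiv1$ yields another transport. Second, let $T$ be a
subtree, and suppose that $w(e)<n_e$ for every edge outside $T$ pointing away
from $T$. For these edges $t^{-w(e)}\gamma_e$ reduces to zero, so
$V_w(\gamma)$ is the limit of the space of parallel tuples on $T$, extended by
zero. We then say that $w$ is \textbf{concentrated} on $T$.

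\subsection{Transverse series}

\begin{defn}
We call $z$ \textbf{tight} if $\dim K_{e,j}=k$ for all $e$ and $j$.

A \textbf{relation} in multidegree $w$ is a collection of functionals
$\lambda_e\in(V^v)^*$, one for each oriented edge $e=(v,v')$, such that:
\begin{itemize}
\item[(I)] $(\lambda_e,\lambda_{\bar e})$ annihilates $K_{e,w(e)}$ for each $e$;
\item[(II)] for each $v$, the sum of the $\lambda_e$ over the edges leaving $v$
is zero.
\end{itemize}
Its \textbf{support} is the set of $v$ with $\lambda_e\neq0$ for some $e$
leaving $v$.
\end{defn}

By Lemma \ref{lem:bases}, tightness means that $p_i-q_i\leq1$ throughout, so
refined series are tight. The space of relations is dual to the cokernel of
$$\bigoplus_vV^v\to\bigoplus_{e\in E(\Gamma)}(V^v\oplus V^{v'})/K_{e,w(e)},$$
whose kernel is $K_w$. For tight $z$, it thus has dimension $\dim K_w-k$. We
write $1_J$ for the indicator function of $J\subseteq V(\Gamma)$.

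\begin{defn}\label{def:transverse}
An \textbf{obstruction} is a triple $(w,\lambda,s)$, where $\lambda$ is a
nonzero relation in multidegree $w$, with support $J$ say, and $s$ is a nonzero
element of $K_{w-1_J}$ which vanishes outside $J$. We call $z$
\textbf{transverse} if it is tight and has no obstruction.
\end{defn}

Our first main theorem is the following.

\begin{thm}\label{thm:compare}
In Situation \ref{sit:basic}, the morphism $\Phi$ is surjective. For an EHT
limit series $z$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ is an isomorphism over an open neighborhood of $z$;
\item[(b)] $z$ has only finitely many lifts;
\item[(c)] $z$ is transverse;
\item[(d)] for every $w$ there is a $w'\leq w$ such that $K_{w'}$ has dimension
$k$ and $f_{w',w}$ is injective on $K_{w'}$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:star}
For refined $z$, there is an obstruction with $J=\{v\}$ exactly when one of the
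maps
\begin{equation}\label{eq:maxrank}
V^v\to\bigoplus_{e=(v,v')}V^v/\{s:\ord_{P_e}s\geq j_e\},\qquad j_e\in\ZZ,
\end{equation}
is neither injective nor surjective. The support of a relation contains no leaf
of $\Gamma$. Hence if $\Gamma$ is a star with center $v$, a refined series is
transverse if and only if the maps \eqref{eq:maxrank} have maximal rank. For
instance, the pencil of \cite[Example A.2.3]{os14} is transverse. It is not
constrained, as its lift is not simple.
\end{rem}

\subsection{Families of lifts}

The main work is in the implication from (b) to (c). Given an obstruction with
support $J$, call an edge $e=(v,v')$ with $v\in J$ \textbf{internal} if
$v'\in J$, and a \textbf{boundary} edge otherwise. At a boundary edge, with
$j=w(e)$, the conditions on $s$ and $\lambda$ are
\begin{equation}\label{eq:boundary}
(s_v,0)\in K_{e,j-1},\qquad(\lambda_e,0)\text{ annihilates }K_{e,j}.
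\end{equation}
The values of $w$ on edges not meeting $J$ play no role.

\begin{lem}\label{lem:minimal}
Let $(w,\lambda,s)$ be an obstruction with $|J|$ minimal. Then $J$ is
connected, $s_v\neq0$ for all $v\in J$, and $(\lambda_e,0)$ does not annihilate
$K_{e,w(e)}$ for any internal edge $e$. Moreover, $\lambda_e\neq0$ for some
boundary edge.
\end{lem}

\begin{proof}
If $J$ is disconnected, we can restrict $\lambda$ and $s$ to a component on
which $s\neq0$. So $J$ is connected. Let $e=(v,v')$ be internal with
$s_v\neq0$, and put $j=w(e)$. Restricting $\lambda$ and $s$ to the vertices on
the same side of $e$ as $v$ gives a smaller obstruction, provided that we can
choose a new value of $w(e)$ for which \eqref{eq:boundary} holds. If
$s_{v'}=0$, the value $j+1$ works, by \eqref{eq:link}. If $(\lambda_e,0)$
annihilates $K_{e,j}$, the value $j$ works, again by \eqref{eq:link}. Thus
neither can occur, which proves the second and third assertions.

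Finally, some $v\in J$ lies on at most one internal edge. By (II), at least two
edges leaving $v$ have $\lambda_e\neq0$, and one of them is a boundary edge.
\end{proof}

\begin{prop}\label{prop:infinite}
If $z$ is not transverse, it has infinitely many lifts.
\end{prop}

\begin{proof}
Suppose first that $z$ is not tight, so that $q_i<j<p_i$ for some $e$, $i$ and
$j\in\ZZ$. In \eqref{eq:diagonal} take $\alpha_i=j$, and replace $\sigma'_i$ by
$c\sigma'_i$ with $c\in F^*$. If $w$ is concentrated on $e$ and $w(e)=j$, then
$V_w(\gamma)$ meets $F\sigma_i\oplus F\sigma'_i$ in the line spanned by
$(\sigma_i,c\sigma'_i)$. These lifts are therefore distinct.

Now let $z$ be tight, and take an obstruction as in Lemma \ref{lem:minimal}.
Let $T$ consist of $J$ and its neighbors. We may assume that $w$ is
concentrated on $T$, and we consider only tuples indexed by $T$. Write
$\delta_e=t^{-w(e)}\gamma_e$. By tightness, the graph of $\delta_e$ has limit
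equal to $K_{e,w(e)}$.

We claim that the transport can be chosen so that on internal edges
\begin{equation}\label{eq:internal}
\delta_es_v=s_{v'},\qquad\lambda_e+\lambda_{\bar e}\circ\delta_e=0.
\end{equation}
Start with any transport. Lift $(s_v,s_{v'})$ to $(\tilde s,\tilde s')$ in the
graph of $\delta_e$, and lift $(\lambda_e,\lambda_{\bar e})$ to
$(\tilde\lambda,\tilde\lambda')$ in its annihilator. By Lemma
\ref{lem:minimal}, $(\tilde\lambda,0)$ takes a unit value on some integral
element of the graph. Adding an $\fm$-multiple of that element to
$(\tilde s,\tilde s')$, we arrange $\tilde\lambda(\tilde s)=\lambda_e(s_v)$,
and hence also $\tilde\lambda'(\tilde s')=\lambda_{\bar e}(s_{v'})$. As
$s_v\neq0$, there is $h_1\equiv1$ with $h_1s_v=\tilde s$. Put
$\lambda_1=\tilde\lambda\circ h_1$. As $\lambda_e\neq0$, there is an integral
vector $a$ with $\lambda_1(a)=1$. Then
$h=h_1\circ(1+a\otimes(\lambda_e-\lambda_1))$ satisfies $h\equiv1$,
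$hs_v=\tilde s$ and $\tilde\lambda\circ h=\lambda_e$. Construct $h'$ at $v'$ in
the same way. Replacing $\gamma_e$ by $h'^{-1}\gamma_eh$ proves the claim.

On each boundary edge $e=(v,v')$ we use a transport of the form
\eqref{eq:diagonal}. Put $j=w(e)$. By \eqref{eq:boundary}, $s_v$ is a
combination of the $\sigma_i$ with $\alpha_i>j-1$, while $\lambda_e$ kills the
$\sigma_i$ with $\alpha_i\geq j$. Call $i$ a \emph{middle index} if
$(q_i,p_i)=(j-1,j)$. Only middle indices contribute to $\lambda_e(s_v)$, and
their exponents may be chosen freely in $(j-1,j)\cap\QQ$.

Let $\hat s$ be the $w$-parallel tuple equal to $s$ on $J$, which exists by
\eqref{eq:internal}. Define a functional on tuples by
$$\hat\lambda(\xi)=\sum_{e=(v,v')\text{ boundary}}
\lambda_e(\delta_e^{-1}\xi_{v'}).$$
By (II) and \eqref{eq:internal}, it vanishes on all $w$-parallel tuples. There
are two cases.

\emph{Case 1: $\lambda_e(s_v)\neq0$ for some boundary edge $e$.} On every
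boundary edge, give the middle indices the exponent $j-\frac12$. For
$c\in F^*$, let $\gamma^c$ be obtained by multiplying $\gamma_e\sigma_i$ by $c$
for the middle indices of the chosen edge $e$. Let $\hat s^c$ and
$\hat\lambda^c$ be the associated tuple and functional. Then
$t^{1/2}\hat s^c$ and $t^{-1/2}\hat\lambda^c$ are integral. The first reduces
to an element of $V_w(\gamma^c)$, and the second to a functional vanishing on
$V_w(\gamma^c)$. Since
$$\hat\lambda^c(\hat s^{c'})=(c'/c-1)\lambda_e(s_v),$$
the spaces $V_w(\gamma^c)$ are pairwise distinct.

\emph{Case 2: $\lambda_e(s_v)=0$ for every boundary edge.} On each boundary
edge, change basis within the span of the middle $\sigma_i$ so that $\lambda_e$
is nonzero on at most one of them. That one does not occur in $s_v$. Give it
the exponent $j-\frac23$, and give the other middle indices the exponent
$j-\frac13$. Then $t^{1/3}\hat s$ is integral, and $\hat\lambda$ has valuation
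$$m=\min\{w(e)-\alpha_i: e\text{ boundary},\ \lambda_e(\sigma_i)\neq0\}
\geq\tfrac23.$$
This set is nonempty by Lemma \ref{lem:minimal}. Fix $e=(v,v')$ and $i$
attaining the minimum, and view $\sigma'_i$ as a tuple supported at $v'$. The
reduction of $t^{-m}\hat\lambda$ kills $V_w(\gamma)$ but not $\sigma'_i$, so
$\sigma'_i\notin V_w(\gamma)$.

Let $\Lambda$ be the module of integral $w$-parallel tuples, so that
$\Lambda/\fm\Lambda=V_w(\gamma)$. Let $m'$ be the least valuation of $\xi_v$ for
$\xi\in\Lambda$. Considering $t^{1/3}\hat s$, we see that $m'\leq\frac13$.
Choose $\nu\in(V^v)^*$ such that $\xi\mapsto t^{-m'}\nu(\xi_v)$ reduces to a
nonzero functional $\bar\nu$ on $V_w(\gamma)$. Since $m>m'$, replacing
$\gamma_e$ by
$$\gamma_e\circ(1+c\,t^{m-m'}\sigma_i\otimes\nu),\qquad c\in F,$$
gives a transport $\gamma^c$. For $\xi\in\Lambda$, the tuple
$\xi+c\,t^{-m'}\nu(\xi_v)\sigma'_i$ is integral and $w$-parallel for $\gamma^c$.
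Thus $V_w(\gamma^c)$ is the graph of $c\bar\nu$ in
$V_w(\gamma)\oplus F\sigma'_i$, and these spaces are again pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Surjectivity is Proposition \ref{prop:lifts}. Clearly (a) implies (b), and (b)
implies (c) by Proposition \ref{prop:infinite}.

Assume (c). Fix $w$ and a transport $\gamma$, and consider the functions
$w'\leq w$ for which $f_{w',w}$ is injective on $V_{w'}(\gamma)$. One of them is
$w$. For any of them, there is a $v$ with $w'(v)=w(v)$ such that
$V_{w'}(\gamma)$ has nonzero projection to $V^v$. For each $u$, the
$w'$-parallel tuples satisfy $\xi_v=t^{w'(v)-w'(u)}\gamma_{uv}\xi_u$ with
$\gamma_{uv}$ independent of $w'$. Hence $w'(v)-w'(u)$ is bounded above, and
there are only finitely many such $w'$. Choose a minimal one. If
$\dim K_{w'}>k$, there is a nonzero relation in multidegree $w'$, with support
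$J$ say. By transversality, $f_{w'-1_J,w'}$ is injective on $K_{w'-1_J}$. Then
$f_{w'-1_J,w}$ is injective on $V_{w'-1_J}(\gamma)$, contradicting minimality.
This proves (d).

Assume (d). A lift of $z$ over an $F$-algebra $A$ must have
$V_{w'}=K_{w'}\otimes A$, and so $V_w=f_{w',w}(K_{w'})\otimes A$. Thus
$\Phi^{-1}(z)$ is a reduced point, and $z$ is tight by Proposition
\ref{prop:infinite}. The EHT stack may be nonreduced, so to deduce (a) we
express $\Phi$ near $z$ as a base change of a morphism with reduced target.

Orient each edge. Let $\LG_e$ be the scheme over $\AA^1=\Spec F[t]$
parametrizing rank-$k$ subbundles $A_{e,j}\subseteq\sO^k\oplus\sO^k$, for
$n_e\leq j\leq n_e+b$, with
$$(t,1)A_{e,j}\subseteq A_{e,j+1},\qquad(1,t)A_{e,j+1}\subseteq A_{e,j}.$$
This is a linked Grassmannian. By \cite[Theorem 4.1]{ho}, a linked Grassmannian
over an integral Cohen-Macaulay base is flat with reduced fibers. Hence the
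product $\LG$ of the $\LG_e$ over $\AA^1$ is flat, and its fiber $\LG_0$ at
$t=0$ is reduced. Let $\LG'\to\LG$ be the projective scheme parametrizing
rank-$k$ subbundles $V_w\subseteq\bigoplus_v\sO^k$, for $w$ in $\bar G_{\II}$,
which project into each $A_{e,w(e)}$ and are linked by the maps multiplying one
entry by $t$. Its image contains the locus where $t\neq0$ and the $A_{e,j}$ are
graphs of isomorphisms. This locus is dense by flatness, so $\LG'\to\LG$ is
surjective.

Let $S$ be a smooth chart of the EHT stack around $z$, on which the universal
$\sV^v$ are trivialized. By tightness and
\cite[Propositions 4.2.4 and B.3.4]{os14}, after shrinking $S$ the $K_{e,j}$
form rank-$k$ subbundles of $\sV^v\oplus\sV^{v'}$ which commute with base
change. They define a morphism $S\to\LG_0$. By \S \ref{sec:coords}, the pullback
of $\Phi$ to $S$ is the pullback of $\LG'_0\to\LG_0$. The latter morphism is
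proper, and its fiber over the image of $z$ is a reduced point, so it is a
closed immersion over a neighborhood of that point. It is surjective with
reduced target, hence an isomorphism there. This proves (a).
\end{proof}

\subsection{Chains of curves}

Let $X$ be a chain $Y_1,\dots,Y_n$, with $Q_i\in Y_i$ glued to
$P_{i+1}\in Y_{i+1}$, and let $z$ be refined. A basis of $V^i$ is
\textbf{adapted} if it realizes the vanishing sequence at $P_i$ in increasing
order and the one at $Q_i$ in decreasing order. The series is \textbf{chain
adaptable} if each $V^i$ with $1<i<n$ has such a basis
\cite[Definition 5.2.1]{os14}. On $Y_1$ and $Y_n$, we use the word adapted with
reference to the single node.

\begin{cor}\label{cor:chains}
For a refined series $z$ on a chain, $\Phi$ is an isomorphism near $z$ if and
only if there are adapted bases $s^i_1,\dots,s^i_k$ of the $V^i$ such that
$s^i_l$ glues to $s^{i+1}_l$ for all $i$ and $l$. If no vanishing sequence at a
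node has a repeated entry, for instance if $r=1$, this holds if and only if $z$
is chain adaptable.
\end{cor}

\begin{proof}
Consider bases which realize the vanishing sequences at the nodes in some
order, with $s^i_l$ gluing to $s^{i+1}_l$. Call $s_l=(s^i_l)_i$ a
\emph{strand}, put $\alpha_i(l)=\ord_{Q_i}s^i_l$, and define $w^l$ by
$w^l((i,i+1))=\alpha_i(l)$. The space $K_{(i,i+1),j}$ is given by one condition
for each $l$ on the coefficients $c_i,c_{i+1}$ of $s^i_l,s^{i+1}_l$. It is
$c_{i+1}=0$, $c_i=c_{i+1}$ or $c_i=0$, according as $j<\alpha_i(l)$,
$j=\alpha_i(l)$ or $j>\alpha_i(l)$.

If the bases are adapted, then $\alpha_i(l)-\alpha_i(l')$ does not change sign
as $i$ varies. So each strand contributes exactly one dimension to $K_{w^l}$,
and every lift has $s_l\in K_{w^l}=V_{w^l}$. In any multidegree the images of
the $s_l$ under the minimal linking maps are independent, so the lift is
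unique, and Theorem \ref{thm:compare} applies.

Conversely, let $z$ be transverse. The maps \eqref{eq:maxrank} have maximal
rank, so $z$ is chain adaptable by \cite[Proposition 5.1.3]{os14}. By
\cite[Proposition 5.2.3]{os14} there are adapted bases which glue up to
permutations, and these give us strands. Suppose that
$\alpha_i(l)-\alpha_i(l')$ changes sign. Exchanging $l$ and $l'$ if necessary,
it is negative at some $i$, positive at some $i'>i$, and zero in between. Let
$J=\{i+1,\dots,i'\}$. At each vertex of $J$, put the coordinate functional of
the strand $s_{l'}$ on the edge to the right, and its negative on the edge to
the left. This is a relation in multidegree $w^l$. With the restriction of
$s_l$ to $J$ it forms an obstruction, which is impossible. Hence the strands can
be sorted simultaneously at all nodes, giving the required bases.

Finally, if there are no repeated entries, any adapted bases glue after
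rescaling.
\end{proof}

\section{Smoothing with special determinant}\label{sec:special}

Theorem \ref{thm:compare} shows that the reduction to linked linear series is
unavailable off the transverse locus. In this section we prove a smoothing
theorem directly on the EHT stack.

\subsection{The residue condition}\label{sec:residue}

\begin{sit}\label{sit:special}
Let $\pi:\cX\to B=\Spec F[[t]]$ be a flat proper family of curves of genus $g$,
with regular total space, smooth generic fiber, and special fiber $X$ of
compact type. Let $\sL=\omega_\pi(-Z)$ have degree $d$, where $Z$ is an
effective divisor, flat over $B$, which avoids the nodes of $X$. In Situation
\ref{sit:basic} take $r=2$ and $\sO_v=\sO_{\cX}(Y_v)$, with the canonical
sections and the trivialization given by $t$.
\end{sit}

Any special line bundle on the generic fiber can be brought to this form by
base change and blowing up nodes. As in \cite[\S 6.1]{os14}, a bundle with
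determinant $\sL$ comes with an isomorphism $\det\sE\cong\sL(\sum m_vY_v)$, for
fixed integers $m_v$ depending on $w_0$. For rational sections $s,s'$ of
$\sE|_{Y_v}$, we thus have a rational differential $t^{m_v}s\wedge s'$ on $Y_v$.

\begin{defn}
An EHT limit series $z$ with determinant $\sL$ is \textbf{residue-free} if for
all $v$ and all $s,s'\in V^v$, this differential has residue zero at every node
on $Y_v$. We denote by $\cR$ the closed set of residue-free series in
$\cG^{k,\EHT}_{2,\sL,d_\bullet}(X)$.

We call $z$ \textbf{smoothable} if, after a finite extension of $F[[t]]$, its
bundle extends to the family with determinant $\sL$, in such a way that some
$k$-dimensional space of sections on the generic fiber has limit $V^v$ on each
$Y_v$.
\end{defn}

Our second main theorem is the following.

\begin{thm}\label{thm:smoothing}
In Situation \ref{sit:special}:
\begin{itemize}
\item[(i)] every smoothable series lies in $\cR$;
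\item[(ii)] $\cR$ has dimension at least $\rho_{\sL}$ at each of its points;
\item[(iii)] if $\cR$ has dimension $\rho_{\sL}$ at $z$, then $z$ smooths to a
point at which the stack of $\fg^k_{2,d}$s with determinant $\sL$ on the
generic fiber has dimension $\rho_{\sL}$.
\end{itemize}
In particular, if $\cG^{k,\EHT}_{2,\sL,d_\bullet}(X)$ has dimension
$\rho_{\sL}$ at $z$, then $z$ is smoothable if and only if it is residue-free.
\end{thm}

\begin{rem}
The residue condition is automatic on a component with only one node. So on a
two-component curve every series is residue-free, refined or not. If $z$ is
$\ell$-stable or $\ell$-semistable, its smoothings are stable or semistable, by
\cite[Proposition 6.4.4]{os14}.
\end{rem}

We set up some notation, valid over any finite extension of $F[[t]]$. At the
node $e=(v,v')$, choose formal coordinates with $xy=t$ and $Y_v=\{y=0\}$. These
may be used in \eqref{eq:glue}. A differential which is regular near $P_e$ after
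inverting $t$ has an expansion $\eta=\sum_{j\in\ZZ}a_jx^j\,dx/x$, obtained by
setting $y=t/x$. Put $\res_e\eta=a_0$, so that $\res_{\bar e}=-\res_e$. If
$\eta$ is integral along $Y_v$, then $\res_e\eta$ reduces to the residue of
$\eta|_{Y_v}$ at $P_e$.

For each $v$, fix a section of $\pi$ through a smooth point of $X$ on $Y_v$,
disjoint from $Z$. The letter $D$ denotes a positive multiple of the sum of
these sections, and $D_v$ is its part meeting $Y_v$. The following form of the
residue theorem is standard.

\begin{lem}\label{lem:residue}
Let $\eta$ be a differential on the generic fiber, regular outside $D$. Then for
every $v$,
$$\res_{D_v}\eta+\sum_{e=(v,v')}\res_e\eta=0.$$
Hence all the $\res_e\eta$ vanish if and only if all the $\res_{D_v}\eta$ do.
\end{lem}

\begin{proof}
Multiply $\eta$ by a power of $t$ to make it integral along every component, and
work modulo $t^n$. The open subscheme supported on $Y_v$ minus its nodes is
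smooth. Gluing in a formal disc with coordinate $x$ at each puncture makes it a
smooth proper curve over the Artinian base. On this curve $\eta$ is
meromorphic, with residue $\res_e\eta$ at the puncture $e$. The residue theorem
gives the formula modulo $t^n$ for every $n$. The last assertion follows by
working inward from the leaves of $\Gamma$.
\end{proof}

\subsection{Isotropic subspaces}

The next lemma solves the smoothing problem at one node. It is a variant of the
familiar fact that the Bruhat order in type C is induced from type A. Let
$H=\bigoplus_jH_j$ be a finite-dimensional symplectic space over $F$, in which
$H_j$ pairs only with $H_{\mu-j}$ for a fixed integer $\mu$. Let $\tau$ be the
similitude of $H_\Omega$ acting by $t^j$ on $H_j$. For a subspace $S$, let $S^-$
and $S^+$ be spanned by the lowest-degree and the highest-degree terms of its
elements.

\begin{lem}\label{lem:isotropic}
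Let $V,V'\subseteq H$ be isotropic of dimension $k$, and put $G=V^-$ and
$G'=(V')^+$. Suppose that $G$ and $G'$ have homogeneous bases $u_i$ and $u'_i$
such that for each $i$ either $u_i=u'_i$ or $\deg u_i>\deg u'_i$, and such that
the vectors of the first kind span $G\cap G'$. Then there is an isotropic
$\widetilde V\subseteq H_\Omega$ with $\lim\widetilde V=V$ and
$\lim\tau\widetilde V=V'$.
\end{lem}

\begin{proof}
Write $V\succeq V'$ if such a $\widetilde V$ exists. For any isotropic $S$ we
have $S^+\succeq S\succeq S^-$, using $\tau^{-1}S_\Omega$ and $S_\Omega$.

We next show that $\succeq$ is transitive. Suppose that
$V\succeq V'\succeq V''$, by means of $\widetilde V_1$ and $\widetilde V_2$. The
isotropic spaces $\tau\widetilde V_1$ and $\widetilde V_2$ have the same limit.
Since the orbit map from $\Sp(H)$ to the isotropic Grassmannian is smooth,
$\widetilde V_2=h\tau\widetilde V_1$ for a symplectic $h\equiv1$. Using the big
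cell, write $h=h_+h_-$ with $h_\pm\equiv1$ symplectic, where $h_+$ weakly raises
degrees and $h_-$ weakly lowers them. Then $\tau h_+\tau^{-1}\equiv1$ and
$\tau^{-1}h_-\tau\equiv1$. So $\widetilde V=\tau^{-1}h_-\tau\widetilde V_1$ has
limit $V$, while
$\tau^2\widetilde V=(\tau h_+^{-1}\tau^{-1})\tau\widetilde V_2$ has limit $V''$.
Substituting $t^{1/2}$ for $t$ gives $V\succeq V''$.

It now suffices to prove $G\succeq G'$. We induct on the size of
$I=\{i:u_i\neq u'_i\}$. The vectors with $i\notin I$ are orthogonal to $G+G'$.
Changing the vectors indexed by $I$ within each degree, we may assume that
$(\langle u_l,u'_i\rangle)_{l,i\in I}$ is a partial permutation matrix.

Suppose that for some $i\in I$, the vector $u'_i$ is orthogonal to all $u_l$
with $l\neq i$. The span $S$ of $u_i+u'_i$ and these $u_l$ is isotropic. We have
$S^+=G$, and $S^-$ is obtained from $G$ by replacing $u_i$ with $u'_i$. Thus
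$G\succeq S^-$, and $S^-\succeq G'$ by induction.

Otherwise, there is a permutation $\kappa$ of $I$ with
$\langle u_{\kappa(i)},u'_i\rangle=1$. Put $u^*_{\kappa(i)}=u'_i$ and
$p_i=\deg u_i$. Then $\deg u^*_l=\mu-p_l$, so $p_i+p_{\kappa(i)}>\mu$ for all
$i\in I$. Divide each even cycle of $\kappa$ into consecutive pairs. Each odd
cycle contains an $l$ with $2p_l>\mu$; leave this $l$ unpaired, and divide the
rest into consecutive pairs. We obtain an involution $\iota$ of $I$ with
$p_l+p_{\iota(l)}>\mu$ for all $l$. Let $S$ be spanned by $G\cap G'$ and the
vectors $u_l+u^*_{\iota(l)}$. It is isotropic because $\iota$ is an involution,
and it has $S^+=G$ and $S^-=G'$.
\end{proof}

\subsection{Smoothing with poles}

We now patch the local solutions. No dimension hypothesis is needed here.

\begin{prop}\label{prop:poles}
Let $z$ be residue-free, and let $\sE$ be an extension of its bundle to $\cX$
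with determinant $\sL$. For $D$ sufficiently large, there is a $k$-dimensional
subspace $V\subseteq H^0(\cX_\Omega,\sE(D))$ such that $\res_e(s\wedge s')=0$
for all $e$ and all $s,s'\in V$, and such that the limit of $V$ in
$H^0(X,\sE_{w_v}(D))$ is $K_{w_v}$ for each $v$.
\end{prop}

\begin{proof}
The scheme $U=\cX\smallsetminus D$ is affine, and it is enough to find $V$
inside $\mathbf E=H^0(U,\sE)\otimes_{F[[t]]}\Omega$. Let $\val_v$ be the
valuation along $Y_v$. Orient each edge. For $e=(v,v')$, put $\mu=m_{v'}-m_v$.
As $Z$ avoids $P_e$, there is a formal frame of $\sE$ at $P_e$ with wedge
product $t^{-m_v}x^{-\mu}dx/x$. Sections then have expansions $s=\sum_ja_jx^j$
with $a_j\in\Omega^2$, and
$$\beta_e(s,s'):=t^{m_v}\res_e(s\wedge s')=\sum_j\det(a_j,a'_{\mu-j}).$$
We have $\val_vs=\min_j\val a_j$ and $\val_{v'}s=\min_j(\val a_j+j)$. Put
$\val_es=\min_j(\val a_j+j/2)$. Then
\begin{equation}\label{eq:val}
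\val_es\geq\tfrac12(\val_vs+\val_{v'}s),\qquad
\val\beta_e(s,s')\geq\val_es+\val_es'-\tfrac\mu2.
\end{equation}

We will approximate Laurent polynomials at $P_e$ by elements of $\mathbf E$.
Given a monomial $ax^j$ with $a\in F^2$, and $l\geq0$, define $w$ by $w(v)=0$,
$w(v')=-j$, and $w(u)=-l$ for all other $u$. Formally at $P_e$ we have
$\sE_w=x^j\sE$. Since $U$ is affine, $\sE_w$ has a section on $U$ which, modulo
the $l$th powers of the maximal ideals, equals $ax^j$ at $P_e$ and $0$ at every
other node. Extending linearly, we obtain an \emph{$l$-approximation} of any
Laurent polynomial with coefficients in $\Omega^2$. For a fixed polynomial,
$\val_e$ of the error tends to infinity with $l$. So do $\val_{e'}$ and
$\val_u$ of the approximation, for the other edges $e'$ and for $u\neq v,v'$.

Let $N$ be a large integer. Below, $C$ denotes various constants independent of
$N$.

\emph{Step 1: the nodes.} For $e=(v,v')$, let
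$H=\bigoplus_{j=-N}^{N+\mu}F^2x^j$, with the symplectic form $\beta_e$.
Truncating Laurent expansions embeds $V^v$ in $H$. It also embeds $V^{v'}$, if
we read $y^{-j}$ as $x^j$. Both images are isotropic, because $z$ is
residue-free and $N$ exceeds the pole orders by a sufficient margin. The
leading terms of the bases constructed in Lemma \ref{lem:bases} satisfy the
hypothesis of Lemma \ref{lem:isotropic}, so we obtain an isotropic
$\widetilde V\subseteq H_\Omega$. Lift the two embeddings to isomorphisms
$$\psi_e:V^v_R\to\widetilde V\cap H_R,\qquad
\psi'_e:V^{v'}_R\to\tau\widetilde V\cap H_R,$$
and define $\gamma_e:V^v_\Omega\to V^{v'}_\Omega$ by
$\psi'_e\gamma_e=\tau\psi_e$. The coefficients of degree $n_e\leq j\leq n_e+b$
already embed $V^v$ and $V^{v'}$. It follows that $t^{-n_e}\gamma_e$ and
$t^{-n_{\bar e}}\gamma_e^{-1}$ are integral. Use the $\gamma_e$ to identify all
the $V^v_\Omega$ with one space $W$, and let $\Lambda_v\subseteq W$ be the
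lattice $V^v_R$. Then for all vertices $u,v$,
\begin{equation}\label{eq:lattices}
t^{w_v(u)}\Lambda_v\subseteq\Lambda_u.
\end{equation}
In particular, the lattices are comparable uniformly in $N$.

\emph{Step 2: patching.} We construct a linear map $\phi:W\to\mathbf E$ with the
following property.
\begin{itemize}
\item[$(*)$] For every $v$ and $\xi\in\Lambda_v$, the section $\phi(\xi)$ is
integral along $Y_v$, and restricts there to the reduction $\bar\xi\in V^v$.
\end{itemize}
Let $\phi_e$ be the $l$-approximation of $\psi_e$, with $l$ large compared to
$N$. Since $x^j=t^jy^{-j}$, the polynomial $\psi_e(\xi)$, rewritten in terms of
$y$, has the coefficients of $\psi'_e(\xi)$. So for every $v$ and
$\xi\in\Lambda_v$, the sum $\sum_e\phi_e(\xi)$ is integral along $Y_v$.
Subtracting its restriction from $\bar\xi$ leaves a section on $Y_v\cap U$
vanishing to order at least $N-C$ at each node. For $\xi$ in a basis of $V^v$,
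lift this difference to a section $\phi_v(\xi)$ of
$\sE(-(N-C)\sum_{u\neq v}Y_u)$ on $U$, and extend $\phi_v$ linearly to $W$. By
\eqref{eq:lattices}, the map $\phi=\sum_e\phi_e+\sum_v\phi_v$ satisfies $(*)$
for $N$ large.

Fix one of the lattices, and call it $\Lambda$. For $\xi\in\Lambda$, the
construction and \eqref{eq:val} give $\val_e\psi_e(\xi)\geq-C$ and
$\val_e(\phi(\xi)-\psi_e(\xi))\geq N/2-C$. The image of $\psi_e$ is isotropic,
so
\begin{equation}\label{eq:error}
\val\beta_e(\phi(\xi),\phi(\xi'))\geq N/2-C
\qquad\text{for all $e$ and all $\xi,\xi'\in\Lambda$.}
\end{equation}

\emph{Step 3: correction.} For each $e=(v,v')$, fix a basis $\sigma_{e,i}$ of
$V^v$, and Laurent polynomials over $F$ which are dual to it under $\beta_e$.
Let $\zeta_{e,i}\in\mathbf E$ be their $l_0$-approximations. Every $\phi$
satisfying $(*)$ has $\val_e\phi(\sigma_{e,i})\geq-C$, by \eqref{eq:val} and
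\eqref{eq:lattices}. Hence we can fix $l_0$, independently of $N$, so that for
every such $\phi$ the square matrix
$$\big(\beta_e(\phi(\sigma_{e,i}),\zeta_{e',i'})\big)_{(e,i),(e',i')}$$
is congruent to the identity modulo $\fm$.

Let $\xi_1,\dots,\xi_k$ be a basis of $\Lambda$. Given $i$, inverting this
matrix yields a combination $\zeta$ of the $\zeta_{e',i'}$ with
$$\beta_e(\phi(\xi),\phi(\xi_i)+\zeta)=0
\qquad\text{for all $e$ and all $\xi\in W$.}$$
By \eqref{eq:error}, its coefficients have valuation at least $N/2-C$. Replace
$\phi(\xi_i)$ by $\phi(\xi_i)+\zeta$. For $N$ large this preserves $(*)$, and it
preserves \eqref{eq:error} with a larger $C$. It makes $\phi(\xi_i)$ orthogonal
to the other $\phi(\xi_{i'})$ under every $\beta_e$, and does not change the
pairings among those. After doing this for $i=1,\dots,k$ in turn, $V=\phi(W)$
is isotropic for every $\beta_e$.

By $(*)$, the space $V$ has dimension $k$. By $(*)$ and \eqref{eq:lattices},
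$\phi(\Lambda_v)$ consists of sections of $\sE_{w_v}(D)$, for $D$ large. Their
reductions have $u$th entry in $V^u$ for every $u$, and their $v$th entries
fill out $V^v$. So the limit of $V$ in multidegree $w_v$ is $K_{w_v}$.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
For (i), lift $s,s'\in V^v$ to sections of the smoothing which are integral
along $Y_v$. Their wedge product is a regular differential on the generic
fiber. By Lemma \ref{lem:residue} all its $\res_e$ vanish, and reducing gives
the residue condition.

Now let $z\in\cR$. The stack $\cM_{2,w_0,\sL,d_\bullet}(\cX/B)$ of bundles with
determinant $\sL$ is smooth over $B$ of relative dimension $3g-3$. Let $M$ be a
connected affine smooth chart of it, of relative dimension $\delta$, containing
the bundle of $z$. Let $\sE$ be the universal bundle, and $n$ the number of
components of $X$. For $D$ large, each $\sH_v=\pi_*\sE_{w_v}(D)$ is a vector
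bundle on $M$ of rank $h=d+2\deg D+2-2g$, commuting with base change. Where
$t\neq0$ these bundles are all identified. There they carry the $n$ alternating
forms $\res_{D_v}(s\wedge s')$, whose sum is zero.

Consider the locus of $k$-dimensional subspaces over $t\neq0$ which are
isotropic for all these forms. Embed it diagonally in the product over $M$ of
the $\Gr(k,\sH_v)$, and let $\Sigma$ be its reduced closure. Each component of
$\Sigma$ dominates $B$, and has relative dimension at least
\begin{equation}\label{eq:sigma}
3g-3+\delta+k(h-k)-(n-1)\binom k2.
\end{equation}
Apply Proposition \ref{prop:poles} along a section of $M\to B$ through the
bundle of $z$. Together with Lemma \ref{lem:residue}, it shows that for $D$
large, $(K_{w_v})_v$ is a point of $\Sigma$. We denote this point by $z$ too.

Let $\sV_v\subseteq\sH_v$ be the tautological subbundles on $\Sigma$. Let
$\Sigma'\subseteq\Sigma$ be the closed subset on which, for every $v$, the
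sections in $\sV_v$ have no pole along $D_v$. We count its equations near $z$.
The form $t^{m_v}\res_{D_v}(s\wedge s')$ is symplectic on the bundle
$$\sW_v=\pi_*\big(\sE(D_v)/\sE(-D_v)\big)$$
of rank $4\deg D_v$, and the sections without poles form a Lagrangian
subbundle. For $D$ large, $\sV_v\to\sW_v$ is injective at $z$. Its image is
isotropic where $t\neq0$, and hence everywhere on $\Sigma$. Near $z$ we thus
have a morphism to the isotropic Grassmannian of $\sW_v$, which is smooth over
$M$. Inside it, the Grassmannian of the Lagrangian subbundle is smooth over $M$
of codimension $2k\deg D_v-\binom k2$. Therefore $\Sigma'$ is cut out near $z$
by $2k\deg D-n\binom k2$ equations. Subtracting this from \eqref{eq:sigma}, we
find that every component of $\Sigma'$ through $z$ has dimension at least
$\rho_{\sL}+\delta+1$ at $z$.

The generic fiber of $\Sigma'$ is, as a set, the pullback to $M$ of the stack of
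$\fg^k_{2,d}$s with determinant $\sL$. A point of its special fiber lies in
$\Sigma$, so it is the limit of an isotropic subspace $V\subseteq H^0(\sE(D))$
over a finite extension of $F((t))$. For $w$ in $\bar G_{\II}$, the limits
$V_w\subseteq H^0(X,\sE_w(D))$ of $V$ are linked. Their $v$th entries lie in
$V_{w_v}|_{Y_v}$, so they have no poles along $D$. They therefore form a linked
linear series. Its underlying EHT series is residue-free by Lemma
\ref{lem:residue}, and determines the given point because $V_{w_v}=K_{w_v}$.
Thus the special fiber of $\Sigma'$ maps injectively to the pullback of $\cR$ to
$M$. This proves (ii).

If $\cR$ has dimension $\rho_{\sL}$ at $z$, then the special fiber of $\Sigma'$
has dimension $\rho_{\sL}+\delta$ at $z$. Every component of $\Sigma'$ through
$z$ must then dominate $B$, with generic fiber of dimension
$\rho_{\sL}+\delta$. A curve in $\Sigma'$ through $z$ dominating $B$ gives the
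smoothing required in (iii). The last assertion of the theorem follows from
(i), (ii) and (iii).
\end{proof}

\section{An example}\label{sec:example}

We conclude by showing that chain adaptability can replace neither
transversality nor the residue condition.

\subsection{A family in genus five}

\begin{prop}\label{prop:example}
In characteristic $0$, there is a chain $X$ of genus $5$ and a nonempty open
substack of $\cG^{3,\EHT}_{2,\omega,d_\bullet}(X)$ of the expected dimension
$\rho_\omega=6$, each point of which is chain adaptable, has infinitely many
lifts, and is not smoothable in any family as in Situation \ref{sit:special}.
\end{prop}

\begin{proof}
Let $(Y_1,P)$ and $(Y_4,P)$ be general pointed curves of genus $2$ and $3$. Join
them by two copies $Y_2,Y_3$ of $\PP^1$, each with a coordinate $x$ having its
zero at the left node and its pole at the right node. Take $b=4$, all $n_e=-2$,
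and all $m_v=0$. Consider the series for which $\sE$ is stable on $Y_1$ and
$Y_4$ and trivial on $Y_2$ and $Y_3$, and which have the following orders at the
nodes:
$$\begin{array}{c|cccc}
&V^1&V^2&V^3&V^4\\ \hline
\text{left node}&&-1,0,1&-1,1,1&-1,1,2\\
\text{right node}&1,0,-1&1,-1,-1&1,-1,-2&
\end{array}$$
These sequences are refined, so they define an open substack. Its automorphism
groups are finite, and we now list its points.

On $Y_1$ and $Y_4$ the restriction $E$ of $\sE$ has determinant $\omega(P)$, so
Riemann-Roch and Serre duality give
\begin{equation}\label{eq:rr}
h^0(E(jP))-h^0(E(-(j+1)P))=2j+1.
\end{equation}
On $Y_1$, the stable bundles with a section of order $1$ are the nonsplit
extensions of $\omega$ by $\sO(P)$. These are given by nonzero functionals on
the $2$-dimensional space $H^0(\omega^2(-P))$. That space is
$H^0(\omega(-P))\cdot H^0(\omega)$, so the section of $\omega(-P)$ does not
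lift. Thus $h^0(E(-P))=1$, and $V^1=H^0(E(P))$ by \eqref{eq:rr}. The pair
$(E,V^1)$ depends on one parameter.

On $Y_4$, the stable bundles with a section of order $2$ are the nonsplit
extensions of $\omega(-P)$ by $\sO(2P)$. These are given by nonzero functionals
on the $3$-dimensional space $H^0(\omega^2(-3P))$. There is a section of order
exactly $1$ if and only if the functional kills the plane
$H^0(\omega(-2P))\cdot H^0(\omega(-P))$, and this determines $E$. By
\eqref{eq:rr}, the space $H^0(E(P))$ has orders $-1,0,1,2$. So $V^4$ depends on
one parameter.

In each of $V^1$ and $V^4$, the wedge product of sections of orders $1$ and $-1$
has at worst a simple pole at $P$, and therefore has no pole. Their leading
coefficients thus span a single line, which we call $Fa$ for $V^1$ and $Fa'$ for
$V^4$. Trivialize $\sE$ on $Y_2$ and on $Y_3$ by the fibers at the two outer
nodes. The vanishing and gluing conditions then force
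$$V^2=\langle x^{-1}a,\ u+xp,\ xa\rangle,\qquad
V^3=\langle x^{-1}a',\ xa',\ xp'+x^2u'\rangle.$$
Here $u$ and $u'$ are fixed leading coefficients of order $0$ in $V^1$ and of
order $2$ in $V^4$. The vectors $p\notin Fa$ and $p'\notin Fa'$ are arbitrary,
and matter only modulo $a$ and $a'$. Each of $V^2,V^3$ thus contributes one
parameter. The gluing at the middle node is any isomorphism which respects
determinants and carries $Fa$ to $Fa'$, and this contributes two more. The
dimension is therefore $6$.

The displayed bases are adapted, so every point is chain adaptable. The third
vector of any adapted basis of $V^2$ is a multiple of $xa$. The third vector of
any adapted basis of $V^3$ has leading coefficient outside $Fa'$ at the middle
node. These do not glue, so there are infinitely many lifts, by Corollary
\ref{cor:chains} and Theorem \ref{thm:compare}. Finally, the differential
$$\det(x^{-1}a,\,u+xp)\,\frac{dx}x$$
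on $Y_2$ has residue $\det(a,p)\neq0$ at the left node. By Theorem
\ref{thm:smoothing}(i), no point is smoothable.
\end{proof}

\begin{rem}
The proof of \cite[Corollary 5.2.6]{os14}, which deduces that chain-adaptable
series are constrained, assumes that imposing vanishing at one node of a
component does not shrink the space of leading coefficients at the other, as
long as some section remains. This can fail when orders are repeated. In the
example, in the multidegree of the section through $xa$ and $xa'$, these spaces
at the middle node have dimension $1$ rather than $2$, and $K_w$ has dimension
$4$.

The example does not contradict the existence statement for general curves in
\cite[Theorem 1.1]{ot2}, and we make no claim against the results deduced from
it. It shows that smoothing a given chain-adaptable series of the expected
dimension requires one further verification, and Theorem \ref{thm:smoothing}
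says exactly which.
\end{rem}

\end{document}
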